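\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\bfont}{\mathbf{B}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bdrE}{\mathbf{B}_{\mathrm{dR},E}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bcrisE}{\mathbf{B}_{\mathrm{cris},E}}
\newcommand{\be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\beE}{\mathbf{B}_{\mathrm{e},E}}
\newcommand{\btau}{\mathbf{B}^+_\tau}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\at}{\widetilde{\mathbf{A}}}
\newcommand{\atp}{\widetilde{\mathbf{A}}^+}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ct}{\operatorname{ct}}
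\newcommand{\pr}{\operatorname{pr}}

\newcommand{\Kbar}{\overline{K}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\hh}{\mathbf{h}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frD}{\mathfrak{d}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frt}{\mathfrak{t}}

\newcommand{\val}{\operatorname{val}}
\newcommand{\vp}{\val_p}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\title{K\"ahler differentials and crystalline lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

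\begin{document}

\begin{abstract}
Let $K$ be a finite extension of $\mathbf{Q}_p$ and let $L/K$ be deeply ramified, for instance a ramified $\mathbf{Z}_p$-extension. Fix Hodge-Tate weights that are not all equal. We show that a representation of $\operatorname{Gal}(\overline{K}/L)$ modulo $p^m$ is the reduction of a crystalline representation with these weights, defined over a finite subextension of $L$, as soon as its determinant allows it. This property characterizes deeply ramified extensions. It is a nonabelian analogue, in arbitrary weights, of a theorem of Coates and Greenberg. It holds even when $L$ is not dense in $(\mathbf{B}_{\mathrm{dR}}^+)^{\operatorname{Gal}(\overline{K}/L)}$: in the proof, density is replaced by an identity between the inverses of exact K\"ahler differentials.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\baselineskip}{16pt}

\section*{Introduction}

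Let $K$ be a finite extension of $\Qp$, let $L \subset \Kbar$ be an extension of $K$, and let $G_L$ be its absolute Galois group. The \emph{layers} of $L$ are the finite extensions of $K$ that it contains. The extension $L/K$ is \emph{deeply ramified} if the differents of its layers have unbounded valuation, or equivalently if $\hat{L}$ is perfectoid. All infinitely ramified $p$-adic Lie extensions are deeply ramified.

Coates and Greenberg \cite{CG96} proved that formal groups have no cohomology over a deeply ramified $L$. This is a lifting theorem: if $T$ is the Tate module of a connected $p$-divisible group over $\OO_K$, every class in $H^1(G_L,T/p^m)$ comes from a crystalline extension of $\Zp$ by $T$ over some layer. They asked what happens for other Hodge-Tate weights. Perrin-Riou \cite{PR00} and Berger \cite{B05,B26} treated the extensions that contain a (twisted) cyclotomic extension. Ponsinet \cite{P25a,P24} treated the weights $\leq n$, provided that $L$ is dense in $\bfont_n^{G_L}$, where $\bfont_n = \bdr^+/\Fil^n$. This hypothesis is automatic for $n=1$ but is a real restriction for $n \geq 2$. Our starting point is the paper \cite{B23}, where Berger uses K\"ahler differentials to show that it fails for every ramified $\Zp$-extension (see \cite{IZ99} for earlier examples).

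We solve here the nonabelian version of the lifting problem, where one lifts representations instead of extension classes. We need no hypothesis on $p$, on the size of the weights, or on the density of $L$.

A \emph{Hodge type} $\hh$ of rank $d$ consists of $d$ unordered integers $\hh_\tau = (h_{\tau,1},\dots,h_{\tau,d})$ for each embedding $\tau : K \to \Qpbar$. It is \emph{scalar} if $h_{\tau,1} = \cdots = h_{\tau,d}$ for every $\tau$. If $F$ is a layer, a de Rham representation of $G_F$ has type $\hh$ if its weights are $\hh_\tau$ at each embedding of $F$ extending $\tau$. The cyclotomic character $\chi$ has weight $1$, and all representations are continuous. We say that a representation of $G_L$ is \emph{compatible with $\hh$} if its determinant agrees, on inertia, with a crystalline character of $G_K$ of weights $\sum_i h_{\tau,i}$. This is clearly necessary for the existence of a crystalline lift of type $\hh$ over a layer.

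\begin{enonce*}{Theorem A}
Let $\hh$ be a Hodge type of rank $d$ that is not scalar. The following are equivalent.
\begin{enumerate}
\item The extension $L/K$ is deeply ramified.
\item For all $m \geq 1$ and all $\rho : G_L \to \GL_d(\Zpbar/p^m)$ compatible with $\hh$, there are a layer $F$ and a crystalline representation $G_F \to \GL_d(\Zpbar)$ of type $\hh$ whose restriction to $G_L$ lifts $\rho$.
\end{enumerate}
\end{enonce*}

Scalar types have to be excluded, since inertia acts by scalars on a crystalline representation of scalar type. Here is a special case. Take any $\rho : G_K \to \GL_d(\Zpbar/p^m)$ whose determinant is a power of $\chi$, and any integers $h_1,\dots,h_d$ that are not all equal. For $n \gg 0$, the restriction of $\rho$ to $K(\mu_{p^n})$ has a crystalline lift whose weights are $h_1,\dots,h_d$ at every embedding.

Say that $\rho : G_L \to \GL_d(\Zpbar)$ is a \emph{limit} of representations of some kind if for every $m$, it is congruent modulo $p^m$ to the restriction of a representation $G_F \to \GL_d(\Zpbar)$ of that kind, where $F$ is a layer depending on $m$. By theorem A, in a deeply ramified tower, every $\rho$ compatible with $\hh$ is a limit of crystalline representations of type $\hh$.

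Nothing of the sort is true over a fixed field, where a limit of crystalline representations of bounded weights is crystalline (Liu, \cite{L07}). The closest lifting results over $K$ are those of Emerton and Gee \cite{EG23} and of Gee, Herzig, Liu and Savitt \cite{GHLS}, which concern residual representations and do not allow arbitrary weights, and that of Gao and Liu \cite{GL20}, which writes a representation modulo $p^m$ as a quotient of a crystalline lattice whose weights grow with $m$. Ponsinet \cite{P25b} has characterized deeply ramified extensions by means of universal norms. Note that theorem A is an analogue of the question of Coates and Greenberg and does not contain it, since our lifts need not respect the subrepresentations of $\rho$.

The proof uses two results of independent interest. Write $\hh \geq \hh'$ if one can go from $\hh'$ to $\hh$ by repeatedly replacing two weights $a \leq b$ at the same embedding with $a-1$ and $b+1$. This is the dominance order. Let $\be = \bcris^{\phi=1}$.

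\begin{enonce*}{Theorem B}
Assume that $L/K$ is deeply ramified. If $\rho : G_K \to \GL_d(\Zpbar)$ is de Rham of type $\hh'$ and $\hh \geq \hh'$, then $\rho$ is a limit of de Rham representations $\rho'$ of type $\hh$ such that $\be \otimes \rho' \simeq \be \otimes \rho$.
\end{enonce*}

In particular $\rho'$ and $\rho$ have the same Weil-Deligne representation over the layer on which $\rho'$ is defined, and $\rho'$ is crystalline if $\rho$ is. Theorem B comes from the fact that the topologies induced on $L$ by the $\bfont_n$ are all different. Up to twist, it reduces theorem A to two cases. In the first, the weights are $0$ and $1$, and we only need the density of $L$ in $\hat{L}$. In the second, the nonzero $\hh_\tau$ are $(-1,0,\dots,0,1)$. The relevant lattices in $\bdr^d$ then depend on a parameter in $\bfont_2^{G_L}$, and by \cite{B23} we cannot in general approximate them with lattices defined over $L$. We can still approximate the representations.

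\begin{enonce*}{Theorem C}
Assume that $L/K$ is deeply ramified and that $d \geq 2$. Let $\rho_0 : G_K \to \GL_d(\Zpbar)$ be a de Rham representation whose weights at some embedding $\tau_0$ are all $0$. If $\rho : G_L \to \GL_d(\Zpbar)$ has the same determinant and the same residual representation as $\rho_0|_{G_L}$, then it is a limit of de Rham representations $\rho'$ such that $\be \otimes \rho' \simeq \be \otimes \rho_0$, whose weights are $(-1,0,\dots,0,1)$ above $\tau_0$ and those of $\rho_0$ elsewhere.
\end{enonce*}

The idea is the following. Let $\xi$ be a $G_L$-invariant generator of $\ker \theta$. If $L/K$ is a $\Zp$-extension, then $\xi$ is not a limit in $\bfont_2$ of elements of $L$, by \cite{B23}. We show that nevertheless $1 = \sum 1/y_i$, with a bounded number of terms, where each $\xi y_i$ is as close to $L$ as we wish (prop \ref{harmonic}). A lattice whose parameter is close to $\xi y$ changes the representation by an amount proportional to $1/y$, and by spreading the terms over many embeddings we can make these changes add up. This strategy is modelled on Gromov's convex integration \cite{G86}.

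\section{K\"ahler differentials}
\label{kdifsec}

Except in the last paragraph of \S \ref{liftsec}, we assume that $L/K$ is deeply ramified. Let $H = G_L$. Let $\Cp$ be the completion of $\Kbar$, let $\et$ be its tilt, and let $\at = W(\et)$ and $\atp = W(\OO_{\et})$. The field $\et^H$ is the tilt of $\hat{L}$. It is perfect, its absolute Galois group is $H$, and $\theta : (\atp)^H \to \OO_{\hat{L}}$ is surjective (\S 3 of \cite{S12}). Let $I$ be the union of the ideals $[x] \atp$ for $x \in \frm_{\et}$. If $x \in \bfont_n$, let $w_n(x)$ be the largest integer $k$ such that $x$ is in the image of $p^k \atp$.

If $F$ is a layer, let $F_0$ be its maximal unramified subfield and let $e_F = [F:F_0]$. Both $e_F$ and $\vp(\frD_{F/K})$ tend to $+\infty$ with $F$. When $e_F \geq 2$, we choose a uniformizer $\pi$ of $F$, with minimal polynomial $P \in \OO_{F_0}[X]$, and an element $u \in I^H$ such that $\theta(u) = \pi$. The reduction $\bar{u} \in \et$ has valuation $1/e_F$, so that $P(u)$ generates $\ker \theta$.

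\begin{prop}
\label{norms}
If $n \geq 2$, there is a sequence $\{f_i\}$ of $L$ such that $w_{n-1}(f_i) \to +\infty$ and $w_n(f_i) \to -\infty$.
\end{prop}

\begin{proof}
Take a layer $F$ and let $k = \lfloor \vp(P'(\pi)) \rfloor$. The nonzero terms of $P'(\pi)$ have distinct valuations, so that $P' = p^k Q$ with $Q \in \OO_{F_0}[X]$ and $\vp(Q(\pi)) < 1$. In particular $Q(u)$ divides $p^n$ in $\atp/P(u)^n$. Let $\delta = u - \pi$, which is in $\Fil^1$. Expanding $P(u-\delta) = 0$ gives, in $\bfont_n$,
\[ \delta = Q(u)^{-1} \Big( p^{-k} P(u) + \sum_{j=2}^{n-1} c_j \delta^j \Big), \qquad j c_j \in \atp. \]
Substituting this formula into itself $n$ times shows that $\delta$, and hence $\pi$, is in the image of $p^{-c} \atp[P(u)/p^k]$, with $c$ independent of $F$. Therefore $w_{n-1}(\pi^i) \geq -cn - k(n-2)$ for $0 \leq i < n$. On the other hand $\delta^{n-1} = (P(u)/P'(u))^{n-1}$ in $\bfont_n$, so that $w_n(\delta^{n-1}) \leq -k(n-1)$. As $\delta^{n-1}$ is an $\atp$-linear combination of $1,\dots,\pi^{n-1}$, one of these powers satisfies $w_{n-1} - w_n \geq k - cn$. We multiply it by a suitable power of $p$ and let $F$ grow.
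\end{proof}

\begin{rema}
Compare with the computations of \cite{IZ99} and \cite{C12}.
\end{rema}

Let $\xi \in (\atp)^H$ be any generator of $\ker \theta$. If $x \in \OO_L$, we can write $x = \tilde{x} + \xi x'$ in $\bfont_2$, with $\tilde{x} \in (\atp)^H$ and $x' \in \hat{L}$. The class $\partial x$ of $x'$ in $\hat{L}/\OO_{\hat{L}}$ only depends on $x$. The map $\partial$ is a derivation; it is the differential $\OO_L \to \Omega_{\OO_L/\Zp}$ in Fontaine's description (\S 1.4 of \cite{F94}). Prop \ref{norms} for $n=2$ says that its image is unbounded.

\begin{lemm}
\label{recip}
Let $q=p^2$ and let $F$ be a layer. There is an $x$ such that $\OO_F = \Zp[x]$ and such that $x$ and $x+1$ have valuation $\leq 1$. Every element of $\OO_F$ is a sum of at most $2q$ elements of $\OO_F$ of the form $1/\Phi'(z)$, with $z \in \{x,x+1\}$ and $\Phi \in q^{-1} X^{-q} \Zp[X]$.
\end{lemm}

\begin{proof}
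If $F_0 = \Qp$, take a uniformizer for $x$. Otherwise take any generator of $\OO_F$; then $x$ and $x+1$ are units. Let $S = \Zp[x^q]$ and $S' = \Zp[(x+1)^q]$. These rings have the same image in $\OO_F/p$, and the coefficient of $x$ in $(x+1)^{q-1}$ is prime to $p$. By Nakayama's lemma,
\[ \OO_F = (x+1)^{q-1} S' + \sum_{0 \leq i < q,\ i \neq 1} x^i S. \]
In a local ring, a nonunit is a sum of two units. Every element of $\OO_F$ is therefore a sum of at most $2q$ terms $c z^i$, with $c \in \Zp[z^q]^\times$ and $0 \leq i < q$ and $i \neq 1$. If $1/c = \sum_j c_j z^{qj}$ with $c_j \in \Zp$, take $\Phi = \sum_j c_j X^{qj-i+1}/(qj-i+1)$.
\end{proof}

\begin{prop}
\label{harmonic}
Take $\varpi_0 \in \frm_L \setminus \{0\}$ and $n \geq 0$. There exist $r \leq 2p^2$ and $f_1,\dots,f_r \in L$ and $y_1,\dots,y_r \in L^\times$ such that
\[ \sum_{i=1}^r \frac{1}{y_i} = 1, \qquad \vp(y_i) \leq \vp(\varpi_0), \qquad w_2(f_i - \xi y_i) \geq n. \]
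\end{prop}

\begin{proof}
Take $k \gg 0$. As $\partial$ is unbounded, there are $a_0,x_0 \in \OO_L$ such that $a_0 \partial x_0 = p^{-k}$. Let $F$ be a layer containing $a_0$, $x_0$ and $\varpi_0$, and let $x = \tilde{x} + \xi x'$ be as in lemma \ref{recip}. We have $\partial x_0 \in \OO_F \cdot \partial x$, so that there is $b \in p^k \OO_F$ with $b x' \equiv 1 \bmod p^k$.

Let $a = p^{\lfloor \vp(b) \rfloor} \varpi_0^j$, with $j \geq 0$ minimal such that $a/b \in \OO_F$. Then $\vp(a/b) \leq \vp(\varpi_0)$, and $j$ is bounded, so that $w_2(a) - k$ is bounded below. Write $a/b = \sum_{i=1}^r 1/\Phi_i'(z_i)$ by lemma \ref{recip}, and let
\[ f_i = a \Phi_i(z_i), \qquad y_i = (a/b) \Phi_i'(z_i). \]
The first two assertions are clear. If $\tilde{z}_i \in \{\tilde{x},\tilde{x}+1\}$ lifts $z_i$, then in $\bfont_2$,
\[ f_i - \xi y_i = a \Phi_i(\tilde{z}_i) + \xi \cdot (a/b) \Phi_i'(z_i) (bx'-1). \]
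Since $\tilde{z}_i$ divides $p^2$ in $\atp/\xi^2$, both $w_2(\Phi_i(\tilde{z}_i))$ and $\vp(\Phi_i'(z_i))$ are bounded below in terms of $p$. Hence $w_2(f_i - \xi y_i) \geq n$ if $k$ is large enough.
\end{proof}

\section{Ramification in the layers of $L$}
\label{ramsec}

The conjugates of a uniformizer of a high layer satisfy many approximate linear relations. These will let us add up contributions coming from different embeddings.

\begin{prop}
\label{conjug}
Take $\kappa > 0$ and $k \geq 1$. If $F$ is a large enough layer, there are disjoint sets $\{\pi\}, S_1,\dots,S_k$ of conjugates of $\pi$ over $KF_0$ with the following properties.
\begin{enumerate}
\item Two distinct elements $\alpha,\beta$ of their union satisfy $\vp(\alpha-\beta) \leq \kappa$.
\item Let $Q_j = \prod_{\alpha \in S_j} (X-\alpha)$. We have $\vp(Q_j(\pi)) \geq 1$, and
\[ \frac{1}{X-\pi} - \sum_{\alpha \in S_j} \frac{\ell_\alpha}{X-\alpha} = \frac{Q_j(\pi)}{(X-\pi) Q_j(X)} \]
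for some nonzero constants $\ell_\alpha$ such that $\vp(\ell_\alpha) \geq -2\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be the minimal polynomial of $\pi$ over $KF_0$, and let $\delta = \vp(Q'(\pi)) = \vp(\frD_{F/K})$. The coefficients of $Q'$ have valuation $\geq \delta-1$, so that the coefficient of $X^n$ in $Q(\pi+X)$ has valuation $\geq \delta-1-\vp(n)$. Let $n_0$ be the number of roots $\alpha$ of $Q$ such that $\vp(\alpha-\pi) > \kappa$, and let $\delta'$ be the sum of the $\vp(\alpha-\pi)$ over the other roots. The coefficient of $X^{n_0}$ has valuation $\delta'$. Hence
\[ (n_0-1)\kappa \leq \delta-\delta' \leq 1+\vp(n_0), \]
so that $n_0$ stays bounded and $\delta' \to +\infty$ as $F$ grows.

Let $n(s)$ be the number of roots $\beta$ such that $\vp(\beta-\alpha) \geq s$. It does not depend on the root $\alpha$, because Galois acts transitively by isometries. Number the roots $\alpha_0 = \pi, \alpha_1, \dots$ in such a way that the roots lying in any given disk have consecutive indices. Let $S_j$ be the set of $\alpha_i$ with $i \equiv j n_0 \bmod (k+1)n_0$. Then (1) holds. A disk containing $n$ roots contains $n/((k+1)n_0)$ elements of $S_j$, up to an error less than $1$. Let
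\[ J = \frac{1}{(k+1)n_0} \int_0^\kappa n(s) \, ds \geq \frac{\delta'}{(k+1)n_0}. \]
Integrating the count over $0 < s \leq \kappa$ gives $\vp(Q_j(\pi)) \geq J - \kappa$, and $\vp(Q_j'(\alpha)) \leq J$ for $\alpha \in S_j$. The identity in (2) is a partial fraction decomposition, with $\ell_\alpha = Q_j(\pi)/((\pi-\alpha) Q_j'(\alpha))$. Since $J \to +\infty$, this proves (2).
\end{proof}

From now on, $E \subset \Qpbar$ is a finite extension of $\Qp$ with residue field $k_E$, and $A_E = A \otimes_{\Zp} \OO_E$ if $A$ is a $\Zp$-module. We enlarge $E$ when necessary. In particular, whenever we consider the embeddings of a layer, we assume that they have values in $E$.

\begin{prop}
\label{descent}
Let $\rho : H \to \GL_d(\OO_E)$ be a representation, and let $T = \OO_E^d$ be the corresponding $H$-module.
\begin{enumerate}
\item There is $U \in \GL_d(\at_E)$ such that $g(U) = U \rho(g)$ for all $g \in H$.
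\item If $a \in \OO_E \setminus \{0\}$, the connecting map identifies the cokernel of $\phi-1$ on $(\at \otimes_{\Zp} T)^H/a$ with $H^1(H,T/a)$.
\item The map $(I \otimes_{\Zp} T)^H \to (\frm_{\et} \otimes_{\mathbf{F}_p} T/\frm_E)^H$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Items (1) and (2) are Fontaine's theory of \'etale $\phi$-modules over $W(\et^H)$, see \S A1 of \cite{F90}. By Tate's argument (\S 3.2 of \cite{T67}) applied to the perfect field $\et^H$, the group $H^1(H,\OO_{\et} \otimes T/\frm_E)$ is killed by $\frm_{\et}^H$. As $H$ is compact, $H^1(H,\frm_{\et} \otimes T/\frm_E) = 0$. By successive approximations, every invariant $y$ of $\frm_{\et} \otimes T/\frm_E$ lifts to $(W(\frm_{\et}) \otimes T)^H$. To get (3), we apply this to $y/x$, where $x \in \frm_{\et}^H$ has small valuation, and multiply the lift by $[x]$.
\end{proof}

\begin{coro}
\label{almostbasis}
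Take $\varpi_0 \in \frm_L \setminus \{0\}$. There are $d$ elements of $(\atp \otimes_{\Zp} T)^H$ whose determinant $\delta \in \atp_E$ is such that $\theta(\delta)$ divides $\varpi_0$ in $(\OO_{\Cp})_E$.
\end{coro}

\begin{proof}
Take $x \in \frm_{\et}^H$ of small valuation. The columns of $x \phi^{-n}(U^{-1}) \bmod \frm_E$ are invariant. For $n \gg 0$ they lie in $\frm_{\et} \otimes T/\frm_E$ and their determinant divides $x^{d+1}$. Lift them by prop \ref{descent}. Then $\delta$ divides an element of $[x^{d+1}] + \frm_E \atp_E$, hence an element of $[x^{d+1}]^{e} + p\atp_E$, where $e$ is the ramification index of $E$. If $\val(x)$ is small enough, the image of this element under $\theta$ divides $\varpi_0$.
\end{proof}

\section{Raising the weights}
\label{raisesec}

We now prove theorem B, using the point of view of $B$-pairs \cite{B08}. If $\tau : F \to E$ is an embedding of a layer, let
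\[ \btau = \bdr^+ \otimes_{F,\tau} E, \quad \Cp_\tau = \Cp \otimes_{F,\tau} E, \quad \OO_\tau = \OO_{\Cp} \otimes_{\OO_F,\tau} \OO_E, \quad L_\tau = L \otimes_{F,\tau} E. \]
We have $\bdrE^+ = \prod_\tau \btau$, and we write $\theta_\tau$ for the projection on $\Cp_\tau$.

In this paper, $W$ denotes either $\be \otimes V_0$ for a de Rham $E$-linear representation $V_0$ of dimension $d$ of a layer, or one of the modules $W_b$ of \S \ref{frobsec}. It is free of rank $d$ over $\beE$, and the Galois group of some layer acts on it. The vectors of $\bdr \otimes_{\be} W$ that are fixed by the Galois group of some layer form a free $L \otimes_{\Qp} E$-module $D(W) = \prod_\tau D(W)_\tau$ of rank $d$, which spans $\bdr \otimes_{\be} W$.

A \emph{lattice} is the $\bdrE^+$-span of a basis of $\bdr \otimes_{\be} W$. A lattice $\Lambda$ is \emph{algebraic of type $\hh$} if for each $\tau$ there is a basis $d_1,\dots,d_d$ of $D(W)_\tau$ such that $\Lambda_\tau = \oplus_i t^{h_{\tau,i}} \btau d_i$. A \emph{form} of $W$ is the $E$-span $V$ of a basis of $W$. Its lattice is $\Lambda = \bdr^+ \otimes_{\Qp} V$, and $V = W \cap \Lambda$ because $\be \cap \bdr^+ = \Qp$. If $\Lambda$ is algebraic of type $\hh$, then $V$ is stable under $G_F$ for some layer $F$. It is then a de Rham representation of $G_F$ of type $\hh$ such that $\be \otimes V = W$. Conversely, the lattice of a de Rham representation is algebraic.

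\begin{lemm}
\label{contin}
Let $V$ be an $H$-stable form of $W$, with lattice $\Lambda$. Let $\Lambda^- \subset \Lambda \subset \Lambda^+$ be lattices, and let $\{\Lambda_n\}$ be $H$-stable lattices between $\Lambda^-$ and $\Lambda^+$ such that $\wedge^d \Lambda_n = \wedge^d \Lambda$. Assume that $\Lambda_n/\Lambda^- = a_n(\Lambda/\Lambda^-)$, where the $a_n$ are automorphisms of the $E$-Banach space $\Lambda^+/\Lambda^-$ that tend to $1$ in operator norm.

For $n \gg 0$, $\Lambda_n$ is the lattice of a form $V_n$. In suitable bases, the representations of $H$ on the $V_n$ converge uniformly to the representation on $V$.
\end{lemm}

\begin{proof}
Take $k$ such that $\Lambda^+ \subset t^{-k} \Lambda$. The space $\mathcal{X} = (\be \cap t^{-k} \bdr^+) \otimes V$ is a Banach representation of $H$, in which $W \cap \Lambda^+$ is closed. The map $s : W \cap \Lambda^+ \to \Lambda^+/\Lambda$ is surjective by the fundamental exact sequence, so it has a continuous $E$-linear section $j$. Let $s_n$ be the map obtained from $s$ by inserting $a_n^{-1}$. Its kernel is $W \cap \Lambda_n$, and $s_n \to s$. If $\{v_i\}$ is a basis of $V$, then for $n \gg 0$ the vectors
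\[ v_{i,n} = v_i - j (s_n j)^{-1} s_n(v_i) \]
are defined, belong to $W \cap \Lambda_n$, and tend to $v_i$. Their determinant in the basis $\{v_i\}$ is in $\beE \cap \bdrE^+ = E$, and tends to $1$. For $n \gg 0$ they are therefore a basis of both $W$ and $\Lambda_n$. Since $H$ acts equicontinuously on $\mathcal{X}$, we have $g(v_{i,n}) \to g(v_i)$ uniformly in $g$. Applying a continuous projection $\mathcal{X} \to V$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of theorem B]
Let $V$ be a form of $W = \be \otimes \rho$ whose lattice $\Lambda$ is algebraic, with $\Lambda_\tau = \oplus_i t^{h_i} \btau d_i$ and $h_1 \leq h_2$ for some $\tau : K \to E$. As a limit of limits is a limit, it is enough to approximate $V$ by forms in which $h_1,h_2$ have been replaced with $h_1-1,h_2+1$.

We only modify the summand of $\Lambda_\tau$ spanned by $d_1$ and $d_2$. Let $\Lambda^+$ and $\Lambda^-$ be obtained by replacing both exponents with $h_1-1$ and with $h_2+1$ respectively, and let $n = h_2-h_1+2$. Omitting $\otimes_{K,\tau} E$, we have $\Lambda^+/\Lambda^- = \bfont_n \oplus \bfont_n$ and $\Lambda/\Lambda^- = t \bfont_n \oplus t^{n-1} \bfont_n$. If $f \in L$, let $\Lambda_f$ be the algebraic lattice whose summand is
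\[ t^{h_1-1} \btau (d_1+f d_2) \oplus t^{h_2+1} \btau d_2. \]
Then $\Lambda_f/\Lambda^-$ is the graph of multiplication by $f$.

Let $\{f_i\}$ be as in prop \ref{norms}. We can write $f_i = \epsilon_i + t^{n-1} c_i$, where $\epsilon_i \to 0$ in $\bfont_n$ and $c_i \to \infty$ in $\Cp$. Choose continuous $K$-linear maps $s : \Cp \to \bfont_n$ and $r : \bfont_n \to \Cp$ such that $\theta(s(z)) = z$ and $r(t^{n-1}z) = z$. The automorphism $(x,y) \mapsto (x + s(r(y)/c_i),y)$ takes $\Lambda/\Lambda^-$ to the graph of $t^{n-1}c_i$, and $(x,y) \mapsto (x,y+\epsilon_i x)$ takes this to the graph of $f_i$. Both tend to $1$, so that lemma \ref{contin} applies to the $\Lambda_{f_i}$.
\end{proof}

\section{The weights $0$ and $1$}
\label{frobsec}

If $\rho$ and $U$ are as in prop \ref{descent}, we call $A = \phi(U) U^{-1} \in \GL_d(\at_E^H)$ a \emph{Frobenius matrix} of $\rho$. Replacing $U$ with $GU$, where $G \in \GL_d(\at_E^H)$, changes $A$ into $\phi(G) A G^{-1}$. Every element of $\GL_d(\at_E^H)$ is a Frobenius matrix. If $A \equiv A' \bmod p^m$, then $U^{-1} U'$ is fixed by $\phi$ modulo $p^m$, so that the two representations are isomorphic modulo $p^m$.

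Let $F$ be a layer with $e_F \geq 2$, and let $\xi = P(u)$. An embedding $\sigma$ of $F_0$ gives an idempotent $\epsilon_\sigma \in (\OO_{F_0})_E$. If $\tau$ is an embedding of $F$ that extends $\sigma$, let
\[ \xi_\tau = \epsilon_\sigma (u - \tau(\pi)) + (1-\epsilon_\sigma) \in (\atp_E)^H. \]
We have $\xi = \prod_\tau \xi_\tau$ and $\atp_E/\xi_\tau = \OO_\tau$ and $\theta_\tau(\xi/\xi_\tau) = \tau(P'(\pi))$. The element $\xi_\tau$ generates $t \btau$. It is a unit in the other factors of $\bdrE^+$, and in $\at_E$.

Let $\frt = \phi^{-1}([\varepsilon]-1)$, where $t = \log[\varepsilon]$. It is a unit in $\bdr^+$ and in $\bcris$. The next lemma combines two well-known arguments, see lemma 4.26 of \cite{BMS} and the use of Dwork's trick in \S 1.2 of \cite{K06}.

\begin{lemm}
\label{dwork}
Take $b \in \GL_d(F'_0 \otimes E)$ for some layer $F'$, and $A \in \GL_d(\atp_E[1/\xi])$ such that $A-b$ has entries in $I_E[1/p\xi]$. Let $U \in \GL_d(\at_E)$ satisfy $\phi(U) = AU$.
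\begin{enumerate}
\item We have $U \in \GL_d(\atp_E[1/\frt])$.
\item The matrices $M_n = b^{-1} \phi(b)^{-1} \cdots \phi^{n-1}(b)^{-1} \phi^{n-1}(A) \cdots \phi(A) A$ have a limit $M \in \GL_d(\bcrisE)$, and $\phi(M_n) \to \phi(M)$ in $\GL_d(\bdrE^+)$.
\item The matrix $X = MU$ satisfies $\phi(X) = bX$ and $X = b^{-1} \phi(M) A U$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $A'$ be a matrix over $\atp$, and let $x$ be a vector over $\at$ such that $\phi(x) - A'x$ has entries in $\atp$. Comparing valuations shows that $x = x_0 + p x_1$ with $x_0$ over $\atp$. Then $x_1$ satisfies the same hypothesis, so that $x$ has entries in $\atp$. Since $\xi_0 = \phi(\frt)/\frt$ generates $\ker \theta$, this applies to the columns of $\frt^k U$ and the rows of $\frt^k U^{-1}$ for $k \gg 0$. This proves (1).

Let $\lambda = t/\frt \in \bcris^+$. We have $\lambda = p^{-n} \xi_0 \phi(\xi_0) \cdots \phi^{n-1}(\xi_0) \phi^n(\lambda)$, and the $\phi^n(\lambda)$ are bounded in $\bcris^+$. In addition,
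\[ M_{n+1} - M_n = b^{-1} \cdots \phi^n(b)^{-1} \phi^n(A-b) \phi^{n-1}(A) \cdots A. \]
Hence there are $k$, $c$ and $x \in \frm_{\et}$ such that $\lambda^k (M_{n+1}-M_n)$ is $p^{-cn} [x]^{p^n}$ times a bounded matrix. Therefore $\lambda^k M_n$ converges in $\Mat_d(\bcrisE^+)$, and likewise for $\lambda^k M_n^{-1}$. Since $\lambda$ is a unit in $\bcris$ and $\phi(\lambda)$ is a unit in $\bdr^+$, we get (2). Finally, $\phi(M_n) A = b M_{n+1}$ implies (3).
\end{proof}

The columns of $X$ are a basis over $\beE$ of $W_b = \{ x \in \bcrisE^d$ such that $\phi(x) = bx \}$, and $D(W_b) = (L \otimes E)^d$. A form of $W_b$ whose lattice is algebraic is crystalline. If $A$ is a Frobenius matrix of $\rho$, then $M$ is fixed by $H$, so that $\rho$ is the representation of $H$ on the form spanned by the columns of $X$. The lattice of this form is $b^{-1} \phi(M) A \cdot (\bdrE^+)^d$. For example, $\prod_\tau \xi_\tau^{n_\tau}$ with $n_\tau \geq 0$ is a Frobenius matrix of a crystalline character of weights $n_\tau$.

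In the rest of this section, all the weights of $\hh$ are in $\{0,1\}$. This is the situation of $p$-divisible groups over $\OO_{\hat{L}}$, see \cite{L18}, although we do not use them. We say that a matrix has \emph{type $\hh$} if it is a product, in some order, of elements of $\GL_d((\atp_E)^H)$ and of the matrices $\diag(\xi_\tau^{h_{\tau,1}},\dots,\xi_\tau^{h_{\tau,d}})$, where each embedding $\tau$ of $F$ occurs once.

\begin{prop}
\label{typeh}
If $\rho$ has a Frobenius matrix that is congruent modulo $p^m$ to a matrix $A$ of type $\hh$, then $\rho \bmod p^m$ has a crystalline lift of type $\hh$ over some layer.
\end{prop}

\begin{proof}
Every element of $(\atp)^H$ is congruent modulo $p^m$ to an element of $\OO_{F'_0} + I^H$ for some layer $F'$. After changing the factors of $A$ modulo $p^m$, we can therefore apply lemma \ref{dwork}, with $b = A \bmod I_E$. This gives an $H$-stable form of $W_b$ that is congruent to $\rho$ modulo $p^m$. Its lattice satisfies $\Lambda_\tau = G_\tau \diag(t^{h_{\tau,i}}) (\btau)^d$ with $G_\tau \in \GL_d(\btau)^H$. As the weights are $0$ and $1$, this only depends on $\theta_\tau(G_\tau)$, which is a limit of elements of $\GL_d(L_\tau)$ by the Ax-Sen-Tate theorem. These elements define algebraic lattices of type $\hh$, and we conclude by lemma \ref{contin}, with $\Lambda^+ = (\bdrE^+)^d$ and $\Lambda^- = t \Lambda^+$.
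\end{proof}

Let $e_{ij}$ denote the standard basis of $\Mat_d(\ZZ)$. The $e_{ij}$ for $i \neq j$ and the $e_{ii} - e_{i,i+1} + e_{i+1,i} - e_{i+1,i+1}$ form a basis $N_1,\dots,N_{d^2-1}$ of $\lsl_d(\ZZ)$. Each $N_j$ is conjugate to $e_{12}$ under $\GL_d(\ZZ)$.

\begin{theo}
\label{minuscule}
Assume that all the weights of $\hh$ are in $\{0,1\}$ and that $\hh$ is not scalar. Every $\rho : H \to \GL_d(\OO_E)$ that is compatible with $\hh$ is a limit of crystalline representations of type $\hh$.
\end{theo}

\begin{proof}
Let $\tau_0$ be an embedding of $K$ such that $h_{\tau_0,1} = 0$ and $h_{\tau_0,2} = 1$, and let $\sigma_0$ be its restriction to $K_0$. In this proof, \emph{bounded} means bounded in terms of $d$ and $K$. We use a bounded number of the cycles defined below, and we choose $F$ with $e_F$ large enough for them to exist. A bar denotes reduction modulo $\frm_E$.

The ring $\et \otimes k_E$ is a product of copies of $\et$. If $G \in \GL_d(\et \otimes k_E)$, let $\nu(G) \geq 0$ be the maximum of $-e_F(\val(G) + \val(G^{-1}))$ over these copies. We have $\nu(GG') \leq \nu(G)+\nu(G')$ and $\nu(\phi(G)) = p\nu(G)$. Let $\calR = \et^H \otimes k_E$ and let $\calR^+$ be its ring of integers. These rings split into components indexed by the embeddings of $K_0$, which $\phi$ permutes cyclically.

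\emph{Step 1: a diagonal matrix.} For each embedding $\tau_1$ of $K$, divide the embeddings of $F$ above $\tau_1$ into $e_F/e_K$ \emph{packets}, each containing exactly one extension of each embedding of $KF_0$ above $\tau_1$. The product $\xi_\calP$ of the $\xi_\tau$ over a packet $\calP$ reduces to $\bar{u}$ on the component of $\tau_1|_{K_0}$, and to $1$ on the others. Arrange the packets above $\tau_1$ in \emph{cycles} of $d$ packets, with fewer than $d$ left over. Attach to the $j$-th packet $\calP$ of a cycle the matrix $\diag(\xi_\calP^{h_{\tau_1,i+j}})_i$, where $i,j \in \ZZ/d\ZZ$, and take $j=0$ for the leftover packets. The product over a cycle is scalar modulo $\frm_E$.

As $\rho$ is compatible with $\hh$, the determinant of the product of all these matrices is a Frobenius matrix of an unramified twist of $\det \rho$. An unramified character has a Frobenius matrix $c$ that is a unit of $(\atp_E)^H$. Multiplying the product by $\diag(c,1,\dots,1)$, we get a diagonal matrix $A_0$ of type $\hh$, with $\nu(\bar{A}_0)$ bounded, such that $\det A_0$ is a Frobenius matrix of $\det \rho$. Choose $U_0$ as in prop \ref{descent} such that $\det(\phi(U_0)U_0^{-1}) = \det A_0$.

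\emph{Step 2: a good basis.} We have $\nu(\phi^{-n}(\bar{U}_0)) \leq 1$ for $n \gg 0$. Since the value group of $\et^H$ is dense, every element of $\calR^\times$ is the determinant of a diagonal matrix over $\calR$ with $\nu \leq 1$. This gives a solution $\bar{U}$ of $g(\bar{U}) = \bar{U} \bar{\rho}(g)$ such that $\nu(\bar{U}) \leq 2$ and $\det \bar{U} = \det \bar{U}_0$. Keep its $\sigma_0$-component and redefine the other ones, one after the other, by the formula $\bar{U} = \bar{A}_0^{-1} \phi(\bar{U})$. The determinant is unchanged, and $\nu(\bar{U})$ is still bounded. Now $\phi(\bar{U}) \bar{U}^{-1} = G \bar{A}_0$, where $G \in \SL_d(\calR)$ is $1$ outside the $\sigma_0$-component and $\nu(G)$ is bounded. Lifting $\bar{U} \cdot \bar{U}_0^{-1}$ to $\SL_d(\at_E^H)$, we find a Frobenius matrix $A$ of $\rho$ such that $\bar{A} = G \bar{A}_0$ and $\det A = \det A_0$. Fix a bounded integer $s \geq \max(d \nu(G), p\nu(\bar{U})+1)$.

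\emph{Step 3: a solution modulo $\frm_E$.} A \emph{block} is the product of the matrices attached to $s$ cycles above $\tau_0$. Write it as $\Pi \Pi'$, where $\Pi$ is the product of the $s$ factors with $j=0$. Take $\gamma \in \GL_d(\ZZ)$ and $z$ in the $\sigma_0$-component of $(\atp_E)^H$. Replacing the block with
\[ \gamma \Pi (1+z e_{12}) \Pi' \gamma^{-1} \]
changes neither the type nor the determinant of a product in which it occurs. The reduction of the block, which is scalar, gets multiplied by $1 + \bar{z} \cdot \bar{u}^{-s} \gamma e_{12} \gamma^{-1}$.

By the Cartan decomposition, $G = G_1 \diag(a_1,\dots,a_d) G_2$ with $G_1, G_2 \in \SL_d(\calR^+)$. The matrix $\diag(a,a^{-1})$ is a product of six elementary matrices with entries $\pm 1$ and $\pm a^{\pm 1}$. Hence $\diag(a_1,\dots,a_d)$ is a product of $6(d-1)$ elementary matrices whose off-diagonal entries are in the $\sigma_0$-component of $\bar{u}^{-s} \calR^+$. Modifying $6(d-1)$ blocks of $A_0$ and inserting lifts of $G_1$ and $G_2$ to $\SL_d((\atp_E)^H)$, we get a matrix $A_1$ of type $\hh$ such that $\bar{A}_1 = \bar{A}$ and $\det A_1 = \det A$. We can also arrange that $A_1$ begins with $d^2-1$ further blocks, the $j$-th one being modified using $z_j = 0$ and $\gamma_j$ such that $\gamma_j e_{12} \gamma_j^{-1} = N_j$.

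\emph{Step 4: successive approximations.} Let $\pi_E$ be a uniformizer of $E$. Suppose that $A = (1+\pi_E^n Z) A_n$, where $A_n$ is obtained from $A_1$ by changing the $z_j$ by multiples of $\pi_E$. Then $\bar{Z} \in \lsl_d(\calR)$. Let $\Psi(Z') = \bar{A} \phi^{-1}(Z') \bar{A}^{-1}$. A change of basis in $\SL_d(\at_E^H)$ that is $1$ modulo $\pi_E^n$ lets us add to $\bar{Z}$ any element $Z' - \Psi(Z')$ with $Z' \in \lsl_d(\calR)$. The operator $\Psi$ permutes the components cyclically, and conjugation by $\phi(\bar{U})$ turns $\phi^{-1}$ into $\Psi$. Hence $\Psi^k(Z') \in \bar{u}^{-s} \lsl_d(\calR^+)$ for $k \gg 0$. Treating each component of $\bar{Z}$ separately, we can assume that $\bar{Z} = \bar{u}^{-s} \sum_j \bar{z}'_j N_j$, with $z'_j$ in the $\sigma_0$-component of $(\atp_E)^H$. Adding $\pi_E^n z_j'$ to $z_j$ gives $A_{n+1}$ such that $A \equiv A_{n+1} \bmod \pi_E^{n+1}$. The theorem now follows from prop \ref{typeh}.
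\end{proof}

\section{The weights $-1$, $0$ and $1$}
\label{quasisec}

We now prove theorem C. We first choose a layer $F$ and a set of embeddings of $F$. We then compute how $\rho_0$ changes when its lattice is slightly modified at these embeddings, and finally we use fresh embeddings to remove the error step by step.

Fix $m \geq 1$, and assume that $\rho$ and $\rho_0$ have values in $\GL_d(\OO_E)$ and are equal modulo $\frm_E$. Fix $\varpi_0 \in \frm_L$ whose valuation $\kappa$ satisfies $0 < 20\kappa \leq \vp(\frm_E)$; we keep $\kappa$ when we enlarge $E$. Let $W = \be \otimes \rho_0 = \beE^d$. If $Z$ is a matrix, let $g * Z = \rho_0(g) g(Z) \rho_0(g)^{-1}$.

The weights at $\tau_0$ being $0$, the module $D(W)_{\tau_0}$ spans $(\bfont^+_{\tau_0})^d$, and its image in the $H$-invariants of $\Cp_{\tau_0}^d$ is dense. By coro \ref{almostbasis}, it has a basis whose matrix $\Delta \in \GL_d(\bfont^+_{\tau_0})$ is such that $\theta_{\tau_0}(\Delta)$ and $\varpi_0 \theta_{\tau_0}(\Delta^{-1})$ have entries in $\OO_{\tau_0}$. Let $N_j' = \Delta N_j \Delta^{-1}$, so that $g * N'_j = N'_j$ for $g \in H$.

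By theorem B, it is enough to construct $\rho'$ whose weights are either $(-1,0,\dots,0,1)$ or $(0,\dots,0)$ at each embedding above $\tau_0$. We can therefore replace $K$ with $K(\varpi_0)$, and $\tau_0$ with one of its extensions. Let $\varpi = \tau_0(\varpi_0)$. Then $\varpi^{20}$ divides $p$, and $\rho \equiv \rho_0 \bmod \varpi^{20}$.

Take $n_1$ such that $p^m$ divides $\varpi^{n_1}$, and let $k = 2p^2(d^2-1)n_1$. Let $F$ be a layer as in prop \ref{conjug}. Extending $\tau_0$ to $\Kbar$, we view the conjugates of $\pi$ as embeddings of $F$ above $\tau_0$, all with the same restriction to $F_0$. We get a set $\Sigma = \{\tau_*\} \cup S_1 \cup \cdots \cup S_k$ of embeddings, where $\tau_*$ corresponds to $\pi$, and constants $\ell_\tau \in \varpi^{-2} \OO_E$. For $\tau \in \Sigma$, we use the integral structures
\[ \OO_\tau \subset \Cp_\tau, \qquad \atp_E/\xi_\tau^2 \subset \btau/t^2, \qquad \xi_\tau^{-1} \atp_E/\xi_\tau \atp_E \subset t^{-1} \btau/t\btau. \]
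In each space that has an integral structure, $v(x)$ is the largest integer $n$ such that $\varpi^{-n} x$ is integral, and likewise for matrices. For elements of $\btau$, it is computed modulo $t^2$.

Modulo $t^2$, the entries of $\Delta$ and $\varpi \Delta^{-1}$ are in the image of $\atp_E + p^{-c} (\ker \theta) \atp_E$, for some $c$ independent of $F$. Since $\xi \equiv \tau(P'(\pi)) \xi_\tau \bmod \xi_\tau^2$, we can choose $F$ so large that $v(\Delta) \geq 0$ and $v(\Delta^{-1}) \geq -1$ in $\Mat_d(\btau)$ for all $\tau \in \Sigma$. The layer $F$ and the field $E$ are now fixed.

\begin{lemm}
\label{alglatt}
Take $\tau \in \Sigma$ and $1 \leq j \leq d^2-1$. Let $f \in L_\tau$ be such that $f = f_0 + \xi_\tau y$ in $\btau$, where $v(f_0) \geq 20$ and $y$ is a unit with $v(\theta_\tau(1/y)) \geq n$. There is $Y \in \Mat_d(\btau)$ such that
\[ Y^2 = 0, \qquad v(Y) \geq n-1, \qquad v(\theta_\tau(Y - N'_j/y)) \geq n+19, \]
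and such that $(1+Y/\xi_\tau)(\btau)^d$ is algebraic, with weights $(-1,0,\dots,0,1)$.
\end{lemm}

\begin{proof}
Multiplying $\Delta$ by an element of $\GL_d(\ZZ)$, we can assume that $N_j = e_{12}$. Let $d_1,\dots,d_d$ be the columns of $\Delta$, and let $d_1' = d_1 + f_0 d_2$. We have
\[ t^{-1} \btau (d_1+fd_2) \oplus t \btau d_2 = \btau (d_2 + d_1'/(y \xi_\tau)) \oplus \btau d_1'. \]
Let $N = \Delta (1+f_0 e_{21}) e_{12} (1-f_0 e_{21}) \Delta^{-1}$. It sends $d_2$ to $d_1'$ and kills $d_1',d_3,\dots,d_d$. Hence $(1 + zN/\xi_\tau)(\btau)^d$ is algebraic with the required weights if $z=1/y$. This lattice only depends on $\theta_\tau(z)$, so we can take $Y = zN$, where $z$ is a lift of $\theta_\tau(1/y)$ such that $v(z) \geq n$.
\end{proof}

Let $\calU$ be the space of $x \in \beE$ whose $\tau$-component is in $t^{-1} \btau$ for $\tau \in \Sigma$, and in $\btau$ for the other embeddings of $F$. Let $\res_\tau(x) = \theta_\tau(\xi_\tau x)$, so that $\res : \calU \to \oplus_{\tau \in \Sigma} \Cp_\tau$ has kernel $E$.

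Let $\calN = \at_E/I_E$, which is $p$-torsion free. The map $\phi-1$ is bijective on $I_E$, so that it is surjective on $\calN$ with kernel $\OO_E$. The map $\theta_\tau$ identifies $I_E/\xi_\tau I_E$ with $\frm_{\Cp} \OO_\tau$. We can therefore define $\gamma : \oplus_{\tau \in \Sigma} \frm_{\Cp} \OO_\tau \to \calN$ by $\gamma((\theta_\tau(z_\tau))_\tau) = \sum z_\tau/\xi_\tau$, for $z_\tau \in I_E$. Prop \ref{conjug} with $X=u$ shows that in $\calN[1/p]$,
\begin{equation}
\label{copy}
\sum_{\tau \in S_j} \ell_\tau z/\xi_\tau \equiv z/\xi_{\tau_*} \bmod p\calN \qquad \text{for all } z \in I_E \text{ and } 1 \leq j \leq k.
\end{equation}

\begin{lemm}
\label{ulatt}
There is an $H$-stable $\OO_E$-module $\calU^\circ$ such that $\calU = \calU^\circ[1/p]$, and an $H$-equivariant commutative diagram with exact rows
\[ \begin{array}{ccccccccc}
0 & \to & \OO_E & \to & \calU^\circ & \xrightarrow{\ \res\ } & \oplus_{\tau \in \Sigma} \frm_{\Cp} \OO_\tau & \to & 0 \\
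& & \| & & \phantom{\scriptstyle \iota}\downarrow{\scriptstyle \iota} & & \phantom{\scriptstyle \gamma}\downarrow{\scriptstyle \gamma} \\
0 & \to & \OO_E & \to & \calN & \xrightarrow{\phi-1} & \calN & \to & 0.
\end{array} \]
If $x \in \calU^\circ$ and $\tau \in \Sigma$, the image of $x$ in $t^{-1}\btau/t\btau$ satisfies $v(x) \geq -1$.
\end{lemm}

\begin{proof}
Let $a = \sum_{\tau \in \Sigma} z_\tau/\xi_\tau$ with $z_\tau \in I_E$, and let $\omega \in \at_E$ satisfy $\phi(\omega) - \omega = a$. Lemma \ref{dwork}, with $b=1$ and $A = \left(\begin{smallmatrix} 1 & a \\ 0 & 1 \end{smallmatrix}\right)$, shows that $\omega \in \atp_E[1/\frt]$ and that
\[ x(\omega) = \omega + \sum_{n \geq 0} \phi^n(a) \]
is an element of $\beE$ such that $x(\omega) - a \in \bdrE^+$. Hence $x(\omega) \in \calU$ and $\res_\tau x(\omega) = \theta_\tau(z_\tau)$. Let $\calU^\circ$ be the set of all the $x(\omega)$. If $\res x(\omega) = 0$, then $a \in I_E$, so that $\omega = c - \sum_{n \geq 0} \phi^n(a) \in c + I_E$ with $c \in \OO_E$, and $x(\omega) = c$. Therefore the first row is exact, and $\iota(x(\omega)) = \omega \bmod I_E$ is well defined.

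For the last assertion, we can assume that $a = z/\xi_{\tau'}$. We claim that $\theta_\tau(\phi^n(\xi_{\tau'}))$ divides $\varpi$ in $\OO_\tau$ for all $n \in \ZZ$, unless $n=0$ and $\tau = \tau'$. For $n=0$ this is (1) of prop \ref{conjug}. For $n \neq 0$, this element is $1$ or $\theta(\phi^n(u)) - \tau'(\pi)$. In $\OO_\tau$, $\tau'(\pi)$ is $\pi$ times a unit, and $\vp(\theta(\phi^n(u))) \neq \vp(\pi)$. The difference therefore divides $\pi$, which divides $\varpi$. The claim gives $v(\phi^n(a)) \geq -1$ for all $n \in \ZZ$. Finally,
\[ \omega = \phi^{-1}(a) + \cdots + \phi^{-n}(a) + \phi^{-n}(\omega), \]
and $v(\theta_\tau(\phi^{-n}(\omega))) \geq -1$ for $n \gg 0$ because $\vp(\theta(\phi^{-n}(\frt))) \to 0$.
\end{proof}

We use $\calU^\circ$, which is $p$-adically complete, to define $v$ on $\calU$. A $p$-adically complete torsion free $\OO_E$-module is the completion of a free one. We can therefore choose an $\OO_E$-linear section $s$ of $\res$ in lemma \ref{ulatt}. Let $\pr : \calU^\circ \to \OO_E$ be the retraction such that $\pr \circ s = 0$. Likewise, we choose $\OO_E$-linear retractions $\ct_\tau : \xi_\tau^{-1} \atp_E/\xi_\tau \atp_E \to \OO_\tau$ (the ``constant term''). We invert $p$, and apply these maps to matrices entry by entry.

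Call a family $Y = (Y_\tau)_{\tau \in \Sigma}$ of matrices $Y_\tau \in \Mat_d(\btau)$ \emph{small} if $Y_\tau^2 = 0$ and $v(Y_\tau) \geq 15$ and $Y_{\tau_*} = 0$. Let $\Lambda_Y$ be the lattice whose component is $(1+Y_\tau/\xi_\tau)(\btau)^d$ at $\tau \in \Sigma$, and $(\btau)^d$ elsewhere. Define an operator on $\Mat_d(\calU)$ by
\[ T_Y(X) = s\big( (\ct_\tau(Y_\tau X))_{\tau \in \Sigma} \big). \]
By lemma \ref{ulatt} and since $\varpi \OO_\tau \subset \frm_{\Cp} \OO_\tau$, we have $v(T_Y(X)) \geq v(X) + v(Y) - 2$. Hence the equation $X = 1 + T_Y(X)$ has a unique solution $X_Y$. It satisfies $v(X_Y - 1) \geq 13$ and $\pr(X_Y) = 1$.

\begin{prop}
\label{modif}
If $Y$ is small, the columns of $X_Y$ are a basis of a form of $W$ whose lattice is $\Lambda_Y$. If $\Lambda_Y$ is stable under $H$, the representation on this form is
\[ \rho_Y(g) = \rho_0(g) \pr(g(X_Y)). \]
We have $\det \rho_Y = \det \rho_0$ and $\rho_Y \equiv \rho_0 \bmod \varpi^{13}$.
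\end{prop}

\begin{proof}
Let $x$ be a column of $X_Y$ and take $\tau \in \Sigma$. Let $x' = Y_\tau x$, so that $\res_\tau(x) = \ct_\tau(x')$. Working modulo $t \btau$, let $x'' = x' - \ct_\tau(x')$, so that $v(x'') = v(\res_\tau(x'))$. Since $Y_\tau x' = 0$,
\[ \res_\tau(x') = \theta_\tau(Y_\tau) \res_\tau(x) = Y_\tau \ct_\tau(x') = -Y_\tau x''. \]
As $v(Y_\tau) > 0$, this forces $\res_\tau(x') = 0$. Hence $x'$ has no pole and $\theta_\tau(x') = \res_\tau(x)$. Therefore $(1-Y_\tau/\xi_\tau)x$ has no pole, which means that $x \in \Lambda_Y$.

It follows that $\det X_Y \in \beE \cap \bdrE^+ = E$. This determinant is not zero, since $\theta_{\tau_*}(X_Y) \equiv 1 \bmod \varpi^{12}$. The columns of $X_Y$ are therefore a basis of both $W$ and $\Lambda_Y$. The remaining assertions follow by applying $\pr$ and $\det$ to the equation $\rho_0(g) g(X_Y) = X_Y \rho_Y(g)$.
\end{proof}

\begin{lemm}
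\label{onepole}
Let $c : H \to \lsl_d(\OO_E/\varpi)$ be a continuous cocycle for the action $*$. There are $\Theta \in \lsl_d(I_E)$, fixed by this action, and $\omega \in \lsl_d(\at_E)$ such that $\phi(\omega) - \omega = \Theta/\xi_{\tau_*}$ and $g * \omega - \omega \equiv c(g) \bmod \varpi$.
\end{lemm}

\begin{proof}
By (2) of prop \ref{descent}, we have to show that the $\OO_E$-module formed by the $\Theta/\xi_{\tau_*}$ surjects onto $\lsl_d(\at_E)^H/(\varpi,\phi-1)$. It is enough to check this modulo $\frm_E$. Let $\sigma = \tau_*|_{F_0}$. Since $\phi$ permutes the idempotents of $(\OO_{F_0})_E$ cyclically, every class has a representative $x \in \epsilon_\sigma \lsl_d(\et \otimes k_E)^H$. Applying a high power of $\phi^{-[F_0:\Qp]}$, we can assume that $\bar{u} x$ has entries in $\frm_{\et} \otimes k_E$. By (3) of prop \ref{descent}, $\bar{u} x$ lifts to a suitable $\Theta$.
\end{proof}

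\begin{proof}[Proof of theorem C]
Suppose that $Y$ is small, that $\Lambda_Y$ is algebraic, and that $\rho \equiv \rho_Y \bmod \varpi^n$ with $n \geq 20$. This holds at the beginning, with $Y=0$ and $n=20$. We construct a small family $Y'$, supported on $2p^2(d^2-1)$ sets among $S_1,\dots,S_k$ on which $Y$ vanishes, such that each nonzero $Y'_\tau$ is given by lemma \ref{alglatt} and such that $\rho_{Y+Y'}$ is conjugate to $\rho$ modulo $\varpi^{n+1}$. Doing this $n_1$ times proves the theorem.

Call these sets $S_{ij}$, with $1 \leq i \leq 2p^2$ and $1 \leq j \leq d^2-1$. Write $\rho = (1+\varpi^n c) \rho_Y$. Since $\det \rho = \det \rho_Y$, the map $c$ is modulo $\varpi$ a cocycle with values in $\lsl_d$. Let $\Theta$ and $\omega$ be given by lemma \ref{onepole}. The coordinates of $\theta_{\tau_0}(\Theta)$ in the basis $\{\theta_{\tau_0}(N'_j)\}$ are in $\varpi^{-1} \OO_{\tau_0}$ and are fixed by $H$. We can therefore find $z_j \in L_{\tau_0}^\times \cap \varpi^{-1} \OO_{\tau_0}$ such that
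\begin{equation}
\label{coord}
\theta_{\tau_0}(\Theta) \equiv \sum_j z_j \theta_{\tau_0}(N'_j) \bmod \varpi^2.
\end{equation}

\emph{Construction of $Y'$.} For $\tau \in S_{ij}$, let $\beta_\tau = (\varpi^n \ell_\tau z_j \tau(P'(\pi)))^{-1} \in L_\tau^\times$. Now choose $f_1,\dots,f_r$ and $y_1,\dots,y_r$ as in prop \ref{harmonic}, with $f_i - \xi y_i$ so small that $v(\beta_\tau(f_i - \xi y_i)) \geq 20$ for all these $\tau$. If $i \leq r$ and $\tau \in S_{ij}$, apply lemma \ref{alglatt} to $f = \beta_\tau f_i$ and $y = \beta_\tau y_i \xi/\xi_\tau$. We have $\theta_\tau(1/y) = \varpi^n \ell_\tau z_j/y_i$, which is in $\varpi^{n-4} \OO_\tau$. We get $Y'_\tau$ such that
\[ v(Y'_\tau) \geq n-5, \qquad \theta_\tau(Y'_\tau) \equiv \varpi^n R_\tau \bmod \varpi^{n+15}, \qquad \text{where } R_\tau = \ell_\tau z_j y_i^{-1} \theta_\tau(N'_j). \]
Let $Y'_\tau = 0$ and $R_\tau = 0$ for the other $\tau$. The family $Y+Y'$ is small, its lattice is algebraic, and $R = (R_\tau)$ is fixed by the action $*$ of $H$.

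\emph{The cocycle attached to $R$.} Lift $z_j y_i^{-1} \theta_{\tau_0}(N'_j) \in \varpi^{-3} \Mat_d(\OO_{\tau_0})$ to $\Theta_{ij} \in \varpi^{-4} \Mat_d(I_E)$. By \eqref{copy}, and then by \eqref{coord} and the identity $\sum_i 1/y_i = 1$,
\[ \gamma(R) = \sum_{i,j} \sum_{\tau \in S_{ij}} \ell_\tau \Theta_{ij}/\xi_\tau \equiv \sum_{i,j} \Theta_{ij}/\xi_{\tau_*} \equiv \Theta/\xi_{\tau_*} \bmod \varpi \Mat_d(\calN). \]
Let $Z = s(R)$, so that $v(Z) \geq -6$. By lemma \ref{ulatt}, $\iota(Z) \equiv \omega + C \bmod \varpi \Mat_d(\calN)$ for some $C \in \Mat_d(E)$. Since $\calN/\OO_E \simeq \calN$ is torsion free, $v(C) \geq -6$. As $R$ is fixed by $H$, the matrix $g*Z - Z$ has entries in $E$, so it is equal to its images under $\pr$ and $\iota$. Hence
\begin{equation}
\label{cocy}
\pr(g * Z) \equiv c(g) + g*C - C \bmod \varpi \Mat_d(\OO_E).
\end{equation}

\emph{Conclusion.} We have $X_{Y+Y'} - X_Y = (1-T_{Y+Y'})^{-1} T_{Y'}(X_Y)$. The operator $T_{Y'}$ increases $v$ by at least $n-7$, and $T_{Y+Y'}$ increases it by at least $13$. Therefore
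\[ X_{Y+Y'} - X_Y \equiv T_{Y'}(1) \equiv \varpi^n Z \bmod \varpi^{n+6}. \]
By prop \ref{modif} and \eqref{cocy}, and since $\rho \equiv \rho_Y \equiv \rho_0 \bmod \varpi^{13}$, we have modulo $\varpi^{n+1}$
\begin{align*}
\rho_{Y+Y'}(g) & \equiv \rho_Y(g) + \varpi^n (c(g) + g*C - C) \rho_0(g) \\
& \equiv (1+\varpi^n C)^{-1} \rho(g) (1+\varpi^n C).
\end{align*}
As $1+\varpi^n C \in \GL_d(\OO_E)$, this completes the induction step.
\end{proof}

\section{Crystalline lifts}
\label{liftsec}

We now prove theorem A. In order to apply theorem C, we need a first lift of the residual representation. We get it by the usual method of inducing characters, as in \S 2.1 of \cite{GHLS}.

\begin{lemm}
\label{start}
Let $\bar{\rho} : H \to \GL_d(\bar{\mathbf{F}}_p)$ be semisimple with unramified determinant, and let $\tau_0$ be an embedding of $K$. Over some layer, $\bar{\rho}$ has a crystalline lift whose weights are $(-1,0,\dots,0,1)$ on a proper subset of the embeddings above $\tau_0$, and $0$ at all other embeddings.
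\end{lemm}

\begin{proof}
Replacing $K$ with a layer, and $\tau_0$ with an extension, we can assume that $\bar{\rho}$ is a semisimple representation of $G_K$ with unramified determinant. It is then a sum of inductions of characters of unramified extensions of $K$. Let $\calK$ be the product of these extensions, an \'etale $K$-algebra of degree $d$, and let $k_\calK$ be the product of their residue fields. By class field theory, $\bar{\rho}$ is given by a character $\bar{\psi}$ of $\calK^\times$. Its restriction to the units factors through $k_\calK^\times/k_K^\times$, because $\det \bar{\rho}$ is unramified.

Let $F$ be a layer whose ramification index $e$ over $K$ is larger than the order of $k_\calK^\times$. Consider the characters $\bar{\sigma}/\bar{\sigma}'$ of $k_\calK^\times$, where $\sigma \neq \sigma'$ are maps $\calK \to \Qpbar$ extending $\tau_0$. The intersection of their kernels is $k_K^\times$, so they generate the dual of $k_\calK^\times/k_K^\times$. Hence $\bar{\psi}^e = \prod_{i=1}^n \bar{\sigma}_i/\bar{\sigma}'_i$ on the units, with $n < e$.

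Let $\calP_1,\dots,\calP_e$ be the packets of embeddings of $F$ above $\tau_0$, as in the proof of theorem \ref{minuscule}. The restriction of $\bar{\rho}$ to $G_F$ is given by the character $\bar{\psi} \circ \mathrm{N}_{F/K}$ of $(\calK \otimes_K F)^\times$. On the units, this is the reduction of
\[ \prod_{i=1}^n \prod_{\tau \in \calP_i} (\sigma_i \otimes \tau)/(\sigma_i' \otimes \tau). \]
Extend this character to a lift of $\bar{\psi} \circ \mathrm{N}_{F/K}$ by choosing its values on uniformizers. By Lubin-Tate theory we get crystalline characters of unramified extensions of $F$, and the sum of their inductions is a crystalline lift of $\bar{\rho}$. Its weights are $(-1,0,\dots,0,1)$ on $\calP_1 \cup \cdots \cup \calP_n$, and $0$ elsewhere.
\end{proof}

\begin{proof}[Proof of theorem A]
Let $\psi$ be a crystalline character of $G_K$ of weights $\sum_i h_{\tau,i}$. Assume (1), and let $\rho : H \to \GL_d(\OO_E/p^m)$ be compatible with $\hh$. Lift $\psi^{-1} \det \rho$ to an unramified character $\eta : H \to \OO_E^\times$. The group $H$ is the Galois group of a field of characteristic $p$, so it has $p$-cohomological dimension $\leq 1$, and its morphisms lift along surjections with pro-$p$ kernel (I.3.4 and II.2.2 of \cite{S94}). Hence $\rho$ lifts to a representation $H \to \GL_d(\OO_E)$ of determinant $\psi\eta$, which we still call $\rho$. We show that it is a limit of crystalline representations of type $\hh$.

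As long as two weights at the same embedding differ by at least $2$, move each of them by $1$ towards the other. This process stops at some $\hh' \leq \hh$. After twisting by a crystalline character, we can assume that each $\hh'_\tau$ contains $0$ and has all its weights in $\{0,1\}$. If $\hh' \neq 0$, then $\hh'$ is not scalar, and we conclude by theorems \ref{minuscule} and B.

If $\hh' = 0$, then $\det \rho$ is unramified, and $\hh_{\tau_0} \geq (-1,0,\dots,0,1)$ for some $\tau_0$ since $\hh$ is not scalar. Being a limit is invariant under conjugation by $\GL_d(\Qpbar)$, because a representation of a layer that is integral on $H$ is integral over a larger layer. We can therefore assume that $\bar{\rho}$ is semisimple. Let $\rho_0$ be the lift given by lemma \ref{start}. The character $\det \rho/\det \rho_0$ of $H$ is unramified, with values in the divisible group $1+\frm_{\Zpbar}$. Twisting $\rho_0$ by an unramified character with trivial reduction, we can assume that $\det \rho = \det \rho_0$. Theorem C now applies at an embedding above $\tau_0$ where the weights of $\rho_0$ are $0$, and we conclude by theorem B.

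Assume finally that $L/K$ is not deeply ramified, and let $c$ be an integer such that $\frD_{F/K}$ divides $p^c$ for all layers $F$. Let $h$ be one of the weights of $\hh$. For $a \gg 0$, the representation $\rho = (\chi^a)^{\oplus (d-1)} \oplus \psi \chi^{-(d-1)a}$ of $G_K$ is compatible with $\hh$ and does not have the weight $h$ at any embedding. Let $\mathcal{M} = \OO_{\Cp} \otimes_{\Zp} \rho(-h)$. By \S 3.3 of \cite{T67}, $H^0$ and $H^1$ of $G_K$ with values in $\mathcal{M}[1/p]$ vanish. By the open mapping theorem, $(\mathcal{M}[1/p]/\mathcal{M})^{G_K}$ is killed by some $p^{c'}$. If $x \in (\mathcal{M}[1/p]/\mathcal{M})^{G_F}$, and if $\{a_i\}$ is a basis of $\OO_F$ over $\OO_K$ with dual basis $\{a_i^*\}$ for the trace, then
\[ p^c x = \sum_i p^c a_i^* \sum_{g \in G_K/G_F} g(a_i x), \]
so that $p^{c+c'} x = 0$. This bound does not depend on $F$, and still holds after extending the coefficients. Now suppose that $\rho \bmod p^m$ has a crystalline lift $\rho'$ of type $\hh$. Then $\rho' \equiv \rho \bmod p^m$ on $G_F$ for some layer $F$, and $\OO_{\Cp} \otimes_{\Zp} \rho'(-h)$ contains a vector that is fixed by $G_F$ and is not divisible by $p$. This gives an element of order $p^m$ in $(\mathcal{M}[1/p]/\mathcal{M})^{G_F}$. Hence $m \leq c+c'$, and (2) fails.
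\end{proof}

\providecommand{\bysame}{\leavevmode ---\ }
\providecommand{\og}{``}
\providecommand{\fg}{''}

\end{document}
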